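# A short proof of the second-order capacity expansion of the binary deletion channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanoria and Montanari determined the capacity of the binary deletion channel up to an error $O(d^{3-\epsilon})$ as the deletion probability $d$ tends to $0$. They also gave a source that achieves capacity to this accuracy. We give a short proof of both statements, with the smaller error $O(d^3\ln^4(1/d))$. The proof uses Dobrushin's coding theorem, textbook information inequalities and four elementary lemmas. Its starting point is that the pattern $0011$ lets one read off from the output whether zero, one or two deletions have occurred.

## 1. Introduction

The binary deletion channel deletes each input bit independently with probability $d$ and outputs the surviving bits in order. Write $Y(x)$ for the output when the input is the word $x$, and write $x_i^j=x_i\cdots x_j$. A *run* is a maximal block of equal bits. We measure information in nats and put $h(d)=-d\ln d-(1-d)\ln(1-d)$.

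Dobrushin's coding theorem [1] states that the capacity is
$$
C(d)=\lim_{m\to\infty}\frac{C_m}{m},\qquad C_m=\max_{\text{law of }X_1^m} I\big(X_1^m;Y(X_1^m)\big). \tag{1}
$$
A *source* is a stationary binary process $X=(X_i)_{i\ge1}$. Its *rate* is
$$
I(X)=\lim_{n\to\infty} \frac1n I\big(X_1^n;Y(X_1^n)\big),
$$
where the limit exists by subadditivity.

### Previous results

Kalai, Mitzenmacher and Sudan [2] proved that $C(d)=\ln2-(1+o(1))h(d)$. Independently, Kanoria and Montanari [3] obtained this together with the term linear in $d$. In [4] they proved that, for every $\epsilon>0$, the capacity in bits is
$$
\frac{C(d)}{\ln 2}=1+d\log_2d-A_1d+A_2d^2+O(d^{3-\epsilon}), \tag{2}
$$
with explicit constants $A_1\approx1.15416$ and $A_2\approx1.67815$. They also showed that an explicit source with independent run lengths has rate within $O(d^{3-\epsilon})$ of capacity.

To my knowledge, (2) is the sharpest known expansion, and [4] contains its only previous proof. See [5] for a survey. The recent computer-assisted bounds of Papailiopoulos [6] determine the capacity to within $0.0095$ bits for all $d$, but they do not give the expansion.

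### The result

Put $\varphi(l)=l\ln l$, with $\varphi(0)=0$. For a function $g$ of $l$, write $\langle g\rangle=\sum_{l\ge1}2^{-l}g(l)$. Define
$$
c_2=\langle\varphi\rangle,\qquad \psi(l)=\varphi(l)-\frac{c_2l}{2},\qquad V=\langle\psi^2\rangle,\qquad B=-\ln2+\frac18\big\langle (l-1)(l-5)\varphi\big\rangle .
$$
Since $\langle l\rangle=2$, we have $\langle\psi\rangle=0$. Also $\psi$ is bounded below. Hence, for small $d$,
$$
p(l)=2^{-l}\big(1+d\,\psi(l)\big),\qquad l\ge1,
$$
is a probability law. Let $X^\dagger$ be the source whose run lengths are independent with law $p$. This is the source of [4].

**Theorem.** *Let*
$$
R(d)=(1-d)\ln2-h(d)+\frac{c_2}{2}\,d+\Big(B+\frac V4\Big)d^2 .
$$
*As $d\to0$, both $C(d)$ and $I(X^\dagger)$ equal $R(d)+O\big(d^3\ln^4(1/d)\big)$.*

Since $-h(d)=d\ln d-d+d^2/2+O(d^3)$, the theorem gives (2) with
$$
A_1=\log_2(2e)-\frac{c_2}{2\ln2},\qquad A_2=\frac{B}{\ln2}+\frac{2+V}{4\ln2}. \tag{3}
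$$
Section 7 checks that these are exactly the constants of [4].

### What is new

The expansion and the source are due to Kanoria and Montanari. The contribution here is the proof, which also gives the smaller error term and a shorter formula for $A_2$.

The proof in [4] modifies the input to bound its "super-runs" and groups input runs according to the output runs they produce. It then analyses two modified deletion processes and bootstraps estimates on joint run-length distributions. We need none of these steps. Instead:

1. The entropy of the deletion pattern, given input and output, is a sum of terms that each essentially depend on $O(\ln(1/d))$ input bits (Lemma 1).
2. In so short a window, it is enough to count patterns of one or two deletions (Lemma 2).
3. Averages over windows are controlled by the entropy rate (Lemma 3), and they are nearly the same for the input and the output (Lemma 4).

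Several ingredients are borrowed. Identity (5) below is the starting point of [3, 4], and its form in terms of subsequence counts appears in [7]. The role of alternating stretches in two-deletion ambiguities also appears in [4]. Revealing block boundaries is a standard device [1, 8], and the two-sided bound in Lemma 1 is in the spirit of Birch's bounds for hidden Markov chains [9]. Marker patterns that detect deletions are familiar from coding theory [10, 11]. Lemma 3(iii) is an instance of the auxiliary output distribution method, used for this channel in [12].

## 2. Standard facts

Throughout, $d$ is smaller than a suitable absolute constant, and all implied constants are absolute. Set
$$
L=4\lceil 32\ln(1/d)\rceil,\qquad \eta=dL^4 .
$$
Then $\eta\to0$, and the error claimed in the theorem is $O(\eta d^2)$. For each fixed $j$ we have $\sum_{l\ge L-1}2^{-l}l^j=O(d^3)$, and we discard such tails freely.

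**Sources suffice.** We have
$$
C(d)=\sup_X I(X). \tag{4}
$$
Indeed, $I(X)\le C(d)$ by (1). Conversely, concatenate independent blocks whose law attains $C_m$, and discard a number of initial bits chosen uniformly from $\{0,\dots,m-1\}$. The result is a source. Conditioning on the offset does not increase the mutual information, because the output depends on the offset only through the input. Revealing the number of survivors in each block adds at most $\ln(m+1)$ per block, and after that each complete block carries information $C_m$. So the rate is at least $(C_m-\ln(m+1))/m$, which tends to $C(d)$.

**The deletion entropy.** Let $D_i$ be the indicator that bit $i$ is deleted. For a fixed word $x$ of length $n$, put
$$
F(x)=H\big(D_1^n\mid Y(x)\big).
$$
Since $Y(x)$ is a function of $D_1^n$, we have $H(Y(x))=nh(d)-F(x)$. Hence
$$
I\big(X_1^n;Y(X_1^n)\big)=H\big(Y(X_1^n)\big)-nh(d)+\mathbb E F(X_1^n). \tag{5}
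$$

**The entropy deficit.** Let $U$ be the source of independent fair bits. The *deficit* of a source $Z$ is $\delta=\ln2-\lim_m H(Z_1^m)/m$. This limit is an infimum, so the relative entropy of $Z_1^m$ with respect to $U_1^m$ is $m\ln2-H(Z_1^m)\le m\delta$. For every $g:\{0,1\}^m\to\mathbb R$, Pinsker's inequality and the Gibbs variational inequality therefore give
$$
\big|\mathbb Eg(Z_1^m)-\mathbb Eg(U_1^m)\big|\le\|g\|_\infty\sqrt{2m\delta}, \tag{6}
$$
$$
\mathbb Eg(Z_1^m)\le m\delta+\ln\mathbb Ee^{g(U_1^m)}. \tag{7}
$$

## 3. The deletion entropy is local

For a nonempty word $x$ of length $n$, let
$$
f(x)=H\big(D_1\mid Y(x)\big)\in[0,h(d)].
$$
Once $D_1$ is known, knowing $Y(x)$ is the same as knowing the output of $x_2^n$. The chain rule thus gives
$$
F(x)=f(x)+F(x_2^n)=\sum_{i=1}^n f(x_i^n). \tag{8}
$$

**Lemma 1.** *For $1\le k\le n$ we have $f(x_1^k)\le f(x)$. If $n\ge L$ and $x_1^L$ contains the block $0011$, then*
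$$
f(x)\le f(x_1^L)+O(\eta d^2).
$$

*Proof.* Let $S_k=D_1+\dots+D_k$ and $y=Y(x)$. Knowing $(y,S_k)$ is the same as knowing the outputs of $x_1^k$ and $x_{k+1}^n$ separately. The second of these is independent of $D_1^k$. Hence $H(D_1\mid y,S_k)=f(x_1^k)$, and so
$$
f(x_1^k)\le f(x)\le f(x_1^k)+H(S_k\mid y). \tag{9}
$$
This proves the first claim.

Now choose $k\le L-2$ with $x_{k-1}x_kx_{k+1}x_{k+2}=0011$. Suppose that at most two of the first $L$ bits are deleted.

- If $S_k=0$, then $y_{k-1}y_k=x_{k-1}x_k=00$.
- If $S_k=1$, then $y_{k-1}$ comes from $x_{k-1}$ or $x_k$, and $y_k$ comes from $x_{k+1}$ or $x_{k+2}$. So $y_{k-1}y_k=01$.
- If $S_k=2$, then $y_{k-1}y_k=x_{k+1}x_{k+2}=11$.

Thus $S_k=y_{k-1}+y_k$ outside an event of probability at most $(Ld)^3$. By Fano's inequality,
$$
H(S_k\mid y)\le h\big((Ld)^3\big)+(Ld)^3\ln L=O(L^4d^3).
$$
Combine this with (9) and with $f(x_1^k)\le f(x_1^L)$. ∎

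Next we compute $F$ on short words. A *chain* in a word is a maximal sequence of at least three consecutive runs in which every run other than the first and the last has length one. Its *type* is $(r,k,s)$, where $r$ and $s$ are the lengths of its first and last runs and $k\ge1$ is the number of runs between them. By maximality, $r\ge2$ unless the chain begins the word, and $s\ge2$ unless it ends the word.

With $l$ denoting the length of a run, define
$$
\Phi(w)=\sum_{\text{runs}}\varphi(l),
$$
$$
\Gamma(w)=\sum_{\text{runs},\ l\ge2}\binom l2\ln\frac{l-1}{2l}+\sum_{\text{chains}}\big[\varphi(r+k+s-1)-\varphi(r)-\varphi(s)\big].
$$

**Lemma 2.** *If $w$ has length $n\le L$, then $|\Gamma(w)|=O(L^3)$ and*
$$
F(w)=d\,\Phi(w)+d^2\,\Gamma(w)+O(\eta d^2).
$$

*Proof.* For $T\subseteq\{1,\dots,n\}$, let $N_T$ be the number of sets whose deletion gives the same output as the deletion of $T$. These sets have equal size, so they are equally likely. Therefore
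$$
F(w)=\sum_T d^{|T|}(1-d)^{n-|T|}\ln N_T .
$$
Here $N_\emptyset=1$ and $0\le\ln N_T\le L$. The sets with $|T|\ge3$ have total probability at most $(Ld)^3$. Expanding the weights of the remaining sets gives
$$
F(w)=d\sum_i\ln N_i+d^2\sum_{i<j}\ln\frac{N_{ij}}{N_iN_j}+O(L^4d^3). \tag{10}
$$
The number $N_i$ is the length of the run containing $i$, so the first sum is $\Phi(w)$. The second sum is $O(L^3)$. It remains to show that it equals $\Gamma(w)$.

After positions $i<j$ are deleted, output letter number $m$ is $w_m$ for $m<i$, is $w_{m+1}$ for $i\le m<j-1$, and is $w_{m+2}$ for $m\ge j-1$. Compare this, letter by letter, with the output for another pair $i'<j'$, where $i\le i'$.

- Suppose $i'<j$. The outputs agree exactly when $i,i'$ lie in one run and $j,j'$ lie in one run.
- Suppose $j\le i'$. The outputs agree exactly when $w_i^{j-1}$ and $w_{i'+1}^{j'}$ are constant and $w_{j-1}^{i'+1}$ is constant or alternating. In the constant case, all four positions lie in one run. In the alternating case, $j,\dots,i'$ are runs of length one, $i$ lies in the run just before them, and $j'$ lies in the run just after them.

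So the classes of pairs with a common output are of three kinds.

1. The $\binom l2$ pairs inside a run of length $l\ge2$ form a class. It contributes $\binom l2\ln\big(\binom l2/l^2\big)=\binom l2\ln\frac{l-1}{2l}$ to the second sum in (10).
2. For each chain, the $r+(k-1)+s$ pairs that meet two adjacent runs of the chain form a single class. It contributes $\varphi(r+k+s-1)-\varphi(r)-\varphi(s)$.
3. Every other class consists of all pairs that meet two given distinct runs. There $N_{ij}=N_iN_j$, so it contributes zero.

The total is $\Gamma(w)$. ∎

Define three functions of a window $w\in\{0,1\}^L$:
$$
a(w)=\Phi(w)-\Phi(w_2^L),\qquad b(w)=\Gamma(w)-\Gamma(w_2^L),\qquad \chi(w)=\mathbf 1\{w\text{ has no block }0011\}.
$$
If the first run of $w$ has length $r$, then $a(w)=\alpha(r)$, where
$$
\alpha(r)=\varphi(r)-\varphi(r-1)\in[0,r].
$$
For a function $g$ on windows and a source $Z$, write $g[Z]=\mathbb Eg(Z_1^L)$.

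Let $X$ be any source. By (8), stationarity and the monotonicity in Lemma 1, the limit
$$
J(X):=\lim_{n\to\infty}\frac1n\mathbb EF(X_1^n)=\lim_{n\to\infty}\mathbb Ef(X_1^n)
$$
exists. By (8) and Lemma 2, $f=da+d^2b+O(\eta d^2)$ on windows. Apply Lemma 1, using the trivial bound $f\le h(d)$ when $\chi=1$. This gives
$$
-O(\eta d^2)\ \le\ J(X)-d\,a[X]-d^2\,b[X]\ \le\ h(d)\,\chi[X]+O(\eta d^2). \tag{11}
$$

## 4. Window averages

We use a truncated form of $\psi$:
$$
\psi_L(l)=\sum_{r=1}^l\Big(\alpha\big(\min(r,L)\big)-\frac{c_2}2\Big).
$$
It equals $\psi(l)$ for $l\le L$, and $|\psi_L(l)|=O(l\min(l,L))$ for all $l$. Discarding tails,
$$
\langle\psi_L\rangle=O(d^3),\qquad \langle\psi_L^2\rangle=V+O(d^3),\qquad\langle\psi\psi_L\rangle=V+O(d^3). \tag{12}
$$

**Lemma 3.** *Let $Z$ be a source with deficit $\delta$. Then:*

*(i)* $\ h(d)\,\chi[Z]=O\big(\eta(d^2+\delta)\big)$;

*(ii)* $\ d^2\,b[Z]=Bd^2+O\big(\eta(d^2+\delta)\big)$;

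*(iii) for every $t\in[d,2d]$,*
$$
a[Z]\le \frac{c_2}2+\frac\delta t+\frac{tV}4+O(d^2).
$$

*Proof.* (i) Cutting the window into $L/4$ disjoint blocks gives $\chi[U]\le(15/16)^{L/4}\le d^2$. By (7),
$$
\chi[Z]\le L\delta+\ln\big(1+(e-1)d^2\big)\le L\delta+2d^2.
$$
Multiply by $h(d)=O(dL)$.

(ii) By (6) and $\|b\|_\infty=O(L^3)$, we have $d^2\,|b[Z]-b[U]|=O(\eta d\sqrt\delta)$. Since $d\sqrt\delta\le d^2+\delta$, it suffices to show that
$$
b[U]=\mathbb E\Gamma(U_1^L)-\mathbb E\Gamma(U_1^{L-1})=B+O(d).
$$

Fix a run length or a chain type that occupies $m\le L-2$ letters. Lengthening the word from $L-1$ to $L$ adds one interior location where it can occur, and leaves its probabilities at the two end locations unchanged. Its probability at an interior location is $2^{-m-1}$, except that chains with $r=1$ or $s=1$ cannot occur there. Runs and chains with $m\ge L-1$ contribute $O(L^42^{-L})=O(d)$ in total.

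Therefore $b[U]=\frac12(\Sigma_1+\Sigma_2)+O(d)$, where
$$
\Sigma_1=\sum_{l\ge2}2^{-l}\binom l2\ln\frac{l-1}{2l}=\frac14\big\langle(3-l)\varphi\big\rangle-2\ln2, \tag{13}
$$
$$
\Sigma_2=\sum_{r,s\ge2,\ k\ge1}2^{-r-k-s}\big[\varphi(r+k+s-1)-\varphi(r)-\varphi(s)\big]=\frac14\big\langle(l-2)(l-3)\varphi\big\rangle-\langle\varphi\rangle .
$$
To evaluate $\Sigma_1$, write
$$
\binom l2\ln\frac{l-1}{2l}=\frac l2\varphi(l-1)-\frac{l-1}2\varphi(l)-\binom l2\ln2,
$$
shift the index in the first term, and use $\langle\binom l2\rangle=2$. To evaluate $\Sigma_2$, note that for $l\ge2$ exactly $(l-2)(l-3)/2$ triples have $r+k+s-1=l$. Adding the two expressions gives $\Sigma_1+\Sigma_2=2B$.

(iii) Put $z(l)=t\psi_L(l)-t^2Vl/4$. Then $|z(l)|=O(dl\min(l,L))$, so $|z(l)|\le l/2$ for all $l$. Taylor's formula gives
$$
e^{z(l)}=1+t\psi_L(l)-\frac{t^2Vl}4+\frac{t^2\psi_L(l)^2}2+O\big(d^3l^6e^{l/2}\big).
$$
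Since $e^{1/2}<2$, we may sum this against $2^{-l}$. By (12) and $\langle l\rangle=2$, the terms of order $t^2$ cancel. Hence
$$
K:=\max\big(1,\langle e^z\rangle\big)=1+O(d^3).
$$

For a word $y$, let $G(y)=\sum_{\text{runs}}z(l)$. A word is determined by its first bit and its run lengths. So $\mathbb Ee^{G(U_1^m)}=2s_m$ for $m\ge1$, where
$$
s_0=1,\qquad s_m=\sum_{l=1}^m2^{-l}e^{z(l)}s_{m-l}.
$$
By induction, $s_m\le K^m$. Now (7) yields
$$
\frac1m\mathbb EG(Z_1^m)\le\delta+\frac{\ln2}m+O(d^3).
$$

Let $r_i$ be the length of the first run of $Z_i^m$. As $i$ moves through a run of length $l$, the number $r_i$ takes the values $l,\dots,1$. Hence
$$
G(Z_1^m)=t\sum_{i=1}^m\Big(\alpha\big(\min(r_i,L)\big)-\frac{c_2}2-\frac{tV}4\Big).
$$
For $i\le m-L+1$ we have $\alpha(\min(r_i,L))=a(Z_i^{i+L-1})$. Letting $m\to\infty$ therefore gives
$$
t\Big(a[Z]-\frac{c_2}2-\frac{tV}4\Big)\le\delta+O(d^3).
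$$
Divide by $t$. ∎

## 5. Achievability

Let $X=X^\dagger$, and let $\delta$ be its deficit. Given the deletion pattern, the input is determined by the output and the values of the deleted bits. Hence
$$
H(X_1^n)=H(X_1^n\mid D_1^n)\le H\big(Y(X_1^n)\big)+nd\ln2.
$$
By (5) and (11),
$$
I(X)\ge(1-d)\ln2-h(d)-\delta+d\,a[X]+d^2\,b[X]-O(\eta d^2). \tag{14}
$$

The mean run length is $\mu=\sum_l lp(l)=2+O(d)$. We use two standard facts about a stationary source with independent run lengths. Its entropy rate is $H(p)/\mu$, and the first run of $X_1X_2\cdots$ has length $r$ with probability $\mu^{-1}\sum_{l\ge r}p(l)$.

We have $(1+v)\ln(1+v)=v+v^2/2+O(|v|^3)$ uniformly for $v>-1$. So the first fact gives
$$
\delta=\frac1\mu\big\langle(1+d\psi)\ln(1+d\psi)\big\rangle=\frac{V}4d^2+O(d^3).
$$
The second fact and (12) give
$$
a[X]-\frac{c_2}2=\frac1\mu\sum_lp(l)\psi_L(l)=\frac{\langle\psi_L\rangle+d\langle\psi\psi_L\rangle}{\mu}=\frac V2d+O(d^2).
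$$
By Lemma 3(ii), $d^2b[X]=Bd^2+O(\eta d^2)$. Substituting these three estimates into (14), we obtain
$$
I(X^\dagger)\ge R(d)-O(\eta d^2). \tag{15}
$$

## 6. Converse

Let $X$ be any source, and let $Z$ be the infinite sequence of its surviving bits. Thus $Z_k=X_{\tau_k}$, where $(\tau_k)$ has i.i.d. geometric increments and is independent of $X$.

The process $Z$ is stationary. Indeed, by stationarity of $X$, the sequence $(X_{\tau_{k+1}})_{k\ge1}$ has the same law as $(X_{\tau_{k+1}-\tau_1})_{k\ge1}$, and $(\tau_{k+1}-\tau_1)_{k\ge1}$ has the same law as $(\tau_k)_{k\ge1}$.

In this section, $\delta$ is the deficit of the **output** $Z$.

**Lemma 4.** *For every function $g$ on windows,*
$$
|g[X]-g[Z]|=O\big(\|g\|_\infty L^2(d^2+\delta)\big).
$$

*Proof.* Assume $\|g\|_\infty\le1$. The words $X_1^{L+1}$ and $Z_1^{L+1}$ agree with probability at least $1-(L+1)d$. By (6), the law of $X_1^{L+1}$ is therefore within $\ell^1$-distance
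$$
\theta=2(L+1)d+\sqrt{2(L+1)\delta}
$$
of uniform. The same then holds for the joint law of any $L$ of its coordinates. In particular, $|g[X]-g[U]|\le\theta$.

Now condition on $D_1^{L+1}$, which is independent of $X$.

- If there is no deletion, the conditional mean of $g(Z_1^L)$ is $g[X]$.
- Exactly one deletion occurs with probability $O(Ld)$. Then $Z_1^L$ consists of $L$ specified coordinates of $X_1^{L+1}$. So the conditional mean is within $\theta$ of $g[U]$, and hence within $2\theta$ of $g[X]$.
- Two or more deletions occur with probability $O(L^2d^2)$.

Hence $|g[X]-g[Z]|=O(Ld\theta+L^2d^2)$. The claim follows from $d\sqrt\delta\le d^2+\delta$. ∎

Apply Lemma 4 to $g=da+d^2b+h(d)\chi$, for which $\|g\|_\infty=O(dL)$. Together with (11) and Lemma 3(i) and (ii), this gives
$$
J(X)\le d\,a[Z]+Bd^2+O\big(\eta(d^2+\delta)\big). \tag{16}
$$

Next, $Y(X_1^n)=Z_1^M$ with $M\sim\mathrm{Bin}(n,1-d)$. Put $m=\lfloor(1-d)n\rfloor$. The output is determined by $M$, by $Z_1^m$, and by at most $|M-m|$ further bits. Since $\mathbb E|M-m|=O(\sqrt n)$,
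$$
H\big(Y(X_1^n)\big)\le H(Z_1^m)+O(\sqrt n)=n(1-d)(\ln2-\delta)+o(n).
$$

Insert this and (16) into (5), and use $d\le\eta$. For an absolute constant $\kappa>0$, we get
$$
I(X)\le(1-d)\ln2-h(d)+Bd^2+d\,a[Z]-(1-\kappa\eta)\delta+\kappa\eta d^2 .
$$
Finally, apply Lemma 3(iii) with $t=d/(1-\kappa\eta)$, which lies in $[d,2d]$ for small $d$. It gives
$$
d\,a[Z]-(1-\kappa\eta)\delta\le\frac{c_2}2d+\frac V4d^2+O(\eta d^2).
$$
Hence $I(X)\le R(d)+O(\eta d^2)$, uniformly over all sources. By (4) and (15),
$$
R(d)-O(\eta d^2)\le I(X^\dagger)\le C(d)\le R(d)+O(\eta d^2).
$$
This proves the theorem. ∎

## 7. Agreement with the constants of Kanoria and Montanari

The formula for $A_1$ in (3) is the one in [4]. The second constant is given there as
$$
A_2=c_3+c_4+\frac1{4\ln2}\Big(2+\frac32c_2^2+\langle\varphi^2\rangle-c_2\langle l\varphi\rangle\Big).
$$
Here, with $h_2=h/\ln2$,
$$
c_3=\frac12\Big(-1+\sum_{l\ge3}2^{-l}\Big\{\binom l2\log_2\binom l2-l^2\log_2l+(l-1)(l-3)\log_2(l-1)+(l-2)\log_2(l-2)\Big\}\Big),
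$$
$$
c_4=\sum_{j\ge4}2^{-j-2}(j-1)(j-3)\,h_2\Big(\frac1{j-1}\Big)+\sum_{i\ge2,\ j\ge4}2^{-i-j-1}(i+j-1)(j-3)\,h_2\Big(\frac{i+1}{i+j-1}\Big).
$$
Since $\langle l^2\rangle=6$, the bracket in the formula for $A_2$ equals $2+V$. It remains to check that $(c_3+c_4)\ln2=B$.

In $c_3$, the term $-1$ is what the summand would contribute at $l=2$. Also
$$
\binom l2\ln\binom l2-l^2\ln l=\binom l2\ln\frac{l-1}{2l}-\varphi(l).
$$
Shifting indices in the last two terms of the summand and using (13), we find
$$
2c_3\ln2=\Sigma_1+\Big\langle\Big(-1+\frac{l-2}2+\frac14\Big)\varphi\Big\rangle=-2\ln2+\frac14\big\langle(l-4)\varphi\big\rangle .
$$

For $c_4$, the identity $m\,h(k/m)=\varphi(m)-\varphi(k)-\varphi(m-k)$ gives
$$
\begin{aligned}
c_4\ln2={}&\sum_{j\ge4}2^{-j-2}(j-3)\big[\varphi(j-1)-\varphi(j-2)\big]\\
&+\sum_{i\ge2,\ j\ge4}2^{-i-j-1}(j-3)\big[\varphi(i+j-1)-\varphi(i+1)-\varphi(j-2)\big].
\end{aligned}
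$$
For $l\ge3$, the five terms contribute, in order, the following amounts to the coefficient of $2^{-l}\varphi(l)$:
$$
\frac{l-2}8,\qquad-\frac{l-1}{16},\qquad\frac{(l-3)(l-4)}8,\qquad-\frac14,\qquad-\frac{l-1}{16}.
$$
Their sum is $(l^2-7l+9)/8$. This sum is also correct for $l=2$, where the third and fourth terms are absent and their listed values cancel. Since $\varphi(1)=0$, we conclude that
$$
(c_3+c_4)\ln2=-\ln2+\frac18\big\langle(l^2-6l+5)\varphi\big\rangle=B.
$$
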